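\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Mz}{{\mathbb M}}
\newcommand{\ez}{{\mathbb E}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\ten}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Khintchine inequalities and Araki--Woods factors]
{Khintchine inequalities and Araki--Woods factors\\
-- An approach through Riesz products --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Junge's theorem that $OH$ and all quotients of
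$R\oplus C$ embed completely isomorphically into the predual of the
hyperfinite III$_1$ factor. We also prove the two inequalities behind it:
the $L_1$ estimate for sums of independent copies, now without a symmetry
assumption, and the Khintchine inequality for quasi-free states. All three
results follow from one explicit product of $2\times2$ matrices. Only
second moments are used, and there is no truncation, iteration or central
limit theorem.
\end{abstract}
\maketitle

{\bf Content:}
\begin{enumerate}
\item[0.] Introduction and notation
\item[1.] Preliminaries
\item[2.] A product of unitaries
\item[3.] Sums of independent copies
\item[4.] The Khintchine inequality for quasi-free states
\item[5.] Applications to operator spaces
\end{enumerate}

\setcounter{section}{-1}
\section{Introduction and notation}

The hard half of a Khintchine inequality in $L_1$ is the lower estimate.
By duality, it asks for a bounded function with prescribed coefficients.
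For operator coefficients this problem was solved by Lust-Piquard and
Pisier \cite{LPP}. Its type III versions matter for operator spaces:
Pisier's space $OH$ embeds into the predual of a von Neumann algebra
\cite{J2}, but not of a semifinite one \cite{Ps2}. In \cite{J3} Junge
showed that the algebra may be taken hyperfinite, and Haagerup and Musat
\cite{HM} later found a shorter proof of this fact. In this paper we write
down the required bounded operator in closed form.

We begin with the setting of the main inequality of \cite{J3}. Let $N$ be a
von Neumann algebra, $E$ a normal conditional expectation onto a
subalgebra $\Mz$, and $\phi=\phi\circ E$ a normal faithful state. Two
subalgebras $A,B$ containing $\Mz$ are \emph{independent} if
$E(ab)=E(a)E(b)$ for $a\in A$ and $b\in B$. Let $M\supset\Mz$ be a von
Neumann algebra and $\al_1,\dots,\al_n:M\to N$ faithful normal
$*$-homomorphisms which fix $\Mz$. We call them \emph{conditioned
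independent copies} if
\begin{enumerate}
\item[a)] each $M_k=\al_k(M)$ is invariant under the modular group of $\phi$;
\item[b)] $M_k$ is independent of the von Neumann algebra generated by
$M_1,\dots,M_{k-1}$;
\item[c)] $E\circ\al_k$ does not depend on $k$.
\end{enumerate}
We write $E$ and $\phi$ also for $E\circ\al_k$ and $\phi\circ\al_k$. For
$x\in L_1(M)$ put
\[
K_n(x)=\inf_{x=x_1+x_2+x_3} n\|x_1\|_1+\sqrt n\,\|E(x_2^*x_2)^{1/2}\|_1
+\sqrt n\,\|E(x_3x_3^*)^{1/2}\|_1 .
\]
The last two norms are recalled in section 1. As usual, $(\eps_k)$ denotes
independent uniform random signs.

\begin{theorem}\label{copies}
Let $\al_1,\dots,\al_n$ be conditioned independent copies and
$x\in L_1(M)$. Then
\[
e^{-1}K_n(x)\le \ez\Big\|\sum_{k=1}^n\eps_k\al_k(x)\Big\|_1\le K_n(x).
\]
\end{theorem}

This contains \cite[Theorem 0.1]{J3}. There, and in \cite{JP}, the copies
are also required to be top-subsymmetric. Condition c) is the case of that
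requirement for words of length one, and it is all we need.

Next let $(a_k)$ be the generators of the CAR algebra $\A$ and let
$0<\mu_k<1$. Let $\phi_\mu$ be the gauge invariant quasi-free state with
$\phi_\mu(a_j^*a_k)=\delta_{jk}\mu_k$. We denote by $N(\mu)$ the von
Neumann algebra of its GNS representation, and by $D_\mu$ its density.

\begin{theorem}\label{car}
Let $\Mz$ be a von Neumann algebra and $x=(x_k)$ a finite sequence in
$L_1(\Mz)$. Put
\[
\|x\|_\mu=\inf_{x_k=c_k+d_k}
\Big\|\Big(\sum_k\mu_kc_k^*c_k\Big)^{1/2}\Big\|_1+
\Big\|\Big(\sum_k\frac{\mu_k^2}{1-\mu_k}d_kd_k^*\Big)^{1/2}\Big\|_1 .
\]
Then
\[
e^{-1}\|x\|_\mu\le
\Big\|\sum_k x_k\ten a_kD_\mu\Big\|_{L_1(\Mz\bar\ten N(\mu))}\le\|x\|_\mu .
\]
\end{theorem}

For matrix coefficients this is \cite[Theorem 0.2]{J3}. Since
$D_\mu^{1/2}a_kD_\mu^{1/2}=(\mu_k^{-1}-1)^{1/2}a_kD_\mu$, a rescaling of
the $x_k$ gives \cite[Theorem 7.1]{J3}. A coordinate free form of Theorem
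\ref{car} yields the embedding theorem. Here $R$ and $C$ are the row and
column Hilbert spaces.

\begin{cor}\label{emb}
Let $0<\lambda\le1$. Every quotient of $R\oplus C$ embeds completely
isomorphically into the predual of the hyperfinite {\rm III}$_\lambda$
factor. The same holds for $OH$.
\end{cor}

Let us describe the argument. Let $y\in M$ be a contraction such that
$E(y)=0$, and $E(y^*y)$ and $E(yy^*)$ are at most $1/n$. We set
\begin{equation}\label{formula}
U=\begin{pmatrix}\sqrt{1-yy^*}&y\\-y^*&\sqrt{1-y^*y}\end{pmatrix},
\quad V=1+U-E(U),\quad
Z=\big(\al_1(V)\cdots\al_n(V)\big)_{12}.
\end{equation}
The matrix $U$ is unitary and $E(U)$ is within $1/n$ of the identity, so
$\|Z\|\le(1+1/n)^n\le e$. Since $E(V)=1$, the conditional expectation of
$Z$ onto $M_k$ is exactly $\al_k(y)$. Theorem \ref{copies} follows by
testing against $Z$. So does Theorem \ref{car}, because a fermionic field
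has exactly the distribution of a normalized sum of $n$ copies of itself.

The proof of Theorem \ref{copies} in \cite{J3} combines the inequality of
\cite{LPP} with estimates for three error terms. Theorem \ref{car} is then
deduced by a central limit theorem, ultraproducts and a moment problem.
Haagerup and Musat prove Theorem \ref{car} directly and do not treat
Theorem \ref{copies}. They compute operator valued fourth moments,
truncate by functional calculus, bound the error in the row and column
norms, and remove it by iteration. Formula \eqref{formula} leaves no error,
and it replaces all of these steps. The price is the constant: \cite{HM}
obtains the optimal value $\sqrt2$ in Theorem \ref{car}, whereas our method
stops at $\sqrt e$ (Remark \ref{constants}).

Several ingredients come from earlier work. The scalar model for
\eqref{formula} is the Riesz product $\prod_k(1+ic_k\eps_k)$ of Salem and
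Zygmund \cite{SZ}; see also Fournier's related construction \cite{Fou}. The
matrix $U$ is the Halmos dilation \cite{Hal}. Its diagonal entries already
occur in \cite[Section 6]{J3}, where $\al_k(y)$ is multiplied on both sides
by products over the indices $j<k$. The choice of $y$ by duality and the
passage to many copies are also ideas from \cite{J3}. From \cite{HM} we take
the coefficient map $\La$, the formulation as a lifting problem, and the
passage from a lifting to Corollary \ref{emb}. Our contribution is the
centered product \eqref{formula} and its use for both inequalities. We do
not discuss the $q$-gaussian variants or the further applications in
\cite{J3}.

\section{Preliminaries}

We refer to \cite{Ps1} for operator spaces, and to \cite{Ter,JX} for
Haagerup's $L_1$ spaces and conditional expectations on them. The space
$L_1(M)$ is identified with $M_*$ through the functional $\tr$. Scalar
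products are linear in the second variable.

Let $E:M\to\Mz$ be a normal conditional expectation and $\phi=\phi\circ E$
a normal faithful state with density $D$. Then $L_1(\Mz)$ is a subspace of
$L_1(M)$, the set $\Mz D$ is dense in $L_1(\Mz)$, and
$\tr(a\rho)=\tr(E(a)\rho)$ for $a\in M$ and $\rho\in L_1(\Mz)$. For
$a\in M$ define
\[
\|aD\|_c=\|(DE(a^*a)D)^{1/2}\|_1=\|E(a^*a)^{1/2}D\|_1,\qquad
\|Da\|_r=\|a^*D\|_c .
\]
In the definition of $K_n$ we take $x_2\in MD$ and $x_3\in DM$, and the
last two norms there are $\|x_2\|_c$ and $\|x_3\|_r$. The following facts
are standard \cite{J1}. We include the proof.

\begin{lemma}\label{dual}
\begin{enumerate}
\item[i)] For $x\in MD$ we have
\[
\|x\|_c=\sup\{|\tr(y^*x)|: y\in M,\ E(y^*y)\le1\}.
\]
In particular $\|\cdot\|_c$ is a norm and $\|x\|_1\le\|x\|_c$.
\item[ii)] If $y\in M$ satisfies $|\tr(y^*x)|\le s\|x\|_c$ for all
$x\in MD$, then $E(y^*y)\le s^2$.
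\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $x=aD$ and $b=E(a^*a)^{1/2}$. If $E(y^*y)\le 1$, the $2$-positivity
of $E$ gives $E(y^*a)^*E(y^*a)\le b^2$. Hence $E(y^*a)=wb$ for a contraction
$w\in\Mz$, and $|\tr(y^*x)|=|\tr(wbD)|\le\|bD\|_1$. Conversely, let
$bD=u|bD|$ be the polar decomposition and $y=a(b+t)^{-1}u$ with $t>0$. Then
$E(y^*y)\le1$, and $\tr(y^*x)\to\|bD\|_1$ as $t\to0$.

ii) Let $b=E(y^*y)^{1/2}$ and take $x=ymD$ with $m\in\Mz$. We get
\[
|\tr(b^2mD)|\le s\|bmD\|_1\le s\|b\|\,\|mD\|_1 .
\]
By density, $\|b\|^2\le s\|b\|$.
\end{proof}

One may also let $x_2$ and $x_3$ range over the completions of $MD$ and
$DM$, as in \cite{J3}. By i) this does not change $K_n$, since an
approximation error can be added to $x_1$.

\section{A product of unitaries}

In this section $\Mz\subset M$ and $N$ are unital $C^*$-algebras, and
$E:M\to\Mz$ is a conditional expectation. We are given unital
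$*$-homomorphisms $\al_k:M\to N$ and linear maps $P_k:N\to M$ such that
\begin{equation}\label{factor}
P_k\big(\al_1(b_1)\cdots\al_n(b_n)\big)
=E(b_1)\cdots E(b_{k-1})\,b_k\,E(b_{k+1})\cdots E(b_n)
\end{equation}
for all $b_1,\dots,b_n\in M$ and $1\le k\le n$. This is the only
consequence of independence used in the lower estimates.

\begin{prop}\label{riesz}
Let $y_1,\dots,y_n\in M$ be contractions with
\[
E(y_k)=0,\qquad E(y_k^*y_k)\le\tfrac1n,\qquad E(y_ky_k^*)\le\tfrac1n .
\]
Then there is $Z\in N$ such that $\|Z\|\le e$ and $P_k(Z)=y_k$ for all $k$.
\end{prop}

\begin{proof}
We apply all maps entrywise to $2\times2$ matrices. Expanding the matrix
products shows that \eqref{factor} remains true. The matrix
\[
U_k=\begin{pmatrix}\sqrt{1-y_ky_k^*}&y_k\\
-y_k^*&\sqrt{1-y_k^*y_k}\end{pmatrix}
\]
is unitary. Since $E(y_k)=0$, the matrix $1-E(U_k)$ is diagonal. Since
$0\le1-\sqrt{1-t}\le t$ on $[0,1]$, it lies between $0$ and $1/n$.
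Therefore $V_k=U_k+1-E(U_k)$ satisfies
\[
\|V_k\|\le1+\tfrac1n,\qquad E(V_k)=1,\qquad (V_k)_{12}=y_k .
\]
The product $W=\al_1(V_1)\cdots\al_n(V_n)$ has norm at most
$(1+1/n)^n\le e$, and $P_k(W)=V_k$ by \eqref{factor}. Take $Z=W_{12}$.
\end{proof}

\section{Sums of independent copies}

Let $\al_1,\dots,\al_n$ be conditioned independent copies. By Takesaki's
theorem \cite{Tak}, every von Neumann subalgebra $A\subset N$ which is
invariant under the modular group is the range of a normal conditional
expectation $E_A$ preserving $\phi$. Put $P_k=\al_k^{-1}\circ E_{M_k}$. The
natural extension of $\al_k$ to $L_1(M)$ is the preadjoint of $P_k$, that is,
\[
\tr(z\al_k(x))=\tr(P_k(z)x),\qquad z\in N,\ x\in L_1(M).
\]
It is a contraction, and it satisfies $\al_k(aD)=\al_k(a)D$ and
$\al_k(Da)=D\al_k(a)$.

\begin{lemma}\label{indep}
The maps $P_k$ satisfy \eqref{factor}.
\end{lemma}

\begin{proof}
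Suppose $A$ is invariant and independent of $B$. For $a\in A$ and $b\in B$,
\[
\phi(aE_A(b))=\phi(ab)=\phi(E(a)E(b))=\phi(aE(b)).
\]
Hence $E_A=E$ on $B$. Let $N_j$ be generated by $\Mz,M_1,\dots,M_j$. Taking
adjoints shows that independence is a symmetric relation. Thus
$E_{N_{j-1}}=E$ on $M_j$, and $E_{M_k}=E$ on $N_{k-1}$.

Write $w_j=\al_1(b_1)\cdots\al_j(b_j)$. Then
$E_{N_{j-1}}(w_j)=w_{j-1}E(b_j)$. For $j>k$ we have
$E_{M_k}=E_{M_k}E_{N_{j-1}}$, so we can remove the factors $j=n,\dots,k+1$
one at a time. This gives
\begin{align*}
E_{M_k}(w_n)&=E_{M_k}(w_k)E(b_{k+1})\cdots E(b_n)\\
&=E(w_{k-1})\al_k(b_k)E(b_{k+1})\cdots E(b_n).
\end{align*}
Finally, $E(w_{k-1})=E(b_1)\cdots E(b_{k-1})$ by independence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{copies}]
For the upper estimate we treat the three terms separately. The triangle
inequality handles $x_1$. If $x_2=aD$, then $F=\sum_k\eps_k\al_k(a)$
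satisfies $\ez E(F^*F)=nE(a^*a)$. Lemma \ref{dual} i), applied to
$L_\infty(\{\pm1\}^n;N)$ and the expectation $\ez\ten E$, gives
$\ez\|FD\|_1\le\sqrt n\|x_2\|_c$. For $x_3$ we take adjoints.

For the lower estimate, note that $K_n$ is a seminorm on $L_1(M)$
dominated by $n\|\cdot\|_1$. The Hahn--Banach theorem provides $y\in M$ with
\[
n\tr(y^*x)=K_n(x),\qquad n|\tr(y^*x')|\le K_n(x')\quad
\text{for all }x'\in L_1(M).
\]
Then $\|y\|\le1$. Lemma \ref{dual} ii), applied to $y$ and $y^*$, gives
$E(y^*y)\le1/n$ and $E(yy^*)\le1/n$.

Now we adjoin the signs. Consider $L_\infty(\{\pm1\};M)$ with the
expectation $\ez\ten E$, the algebra $L_\infty(\{\pm1\}^n;N)$, and the maps
\[
b\mapsto\al_k(b(\eps_k)),\qquad z\mapsto\ez(P_k(z)\,|\,\eps_k).
\]
By Lemma \ref{indep} they satisfy \eqref{factor} on elementary tensors, and
hence everywhere. The function $\eps\mapsto\eps y$ has expectation $0$.
Proposition \ref{riesz} therefore yields $Z\in L_\infty(\{\pm1\}^n;N)$ with
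$\|Z\|\le e$ and $\ez\,\eps_kP_k(Z)=y$ for all $k$. Consequently
\[
K_n(x)=\sum_{k=1}^n\ez\,\eps_k\tr(P_k(Z)^*x)
=\ez\tr\Big(Z^*\sum_{k=1}^n\eps_k\al_k(x)\Big)
\le e\,\ez\Big\|\sum_{k=1}^n\eps_k\al_k(x)\Big\|_1 .\qedhere
\]
\end{proof}

\begin{rem}
As in \cite{J3}, one may replace $\eps_k$ by $\eps_kv_k$, where the $v_k$ are
unitaries in a von Neumann algebra $B$ with a normal faithful tracial state
$\tau$. For the upper estimate use the expectation $\ez\ten\tau\ten E$. For
the lower estimate tensor $\Mz$, $M$ and $N$ with $B$. This preserves
\eqref{factor}, because all maps are normal. Then apply Proposition
\ref{riesz} to $y_k=\eps\,v_k\ten y$ and use $\tau(v_k^*v_k)=1$.
\end{rem}

\section{The Khintchine inequality for quasi-free states}

Let $H=H_c\oplus H_r$ with $H_c=H_r=\ell_2$. We give $H$ the operator space
structure of $C\oplus_\infty R$. Let $\F$ be the antisymmetric Fock space
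over $H_c\oplus\overline{H_r}$, with creation operators $\ell(\xi)$, vacuum
$\Om$ and vacuum state $\phi$. Following Araki and Wyss \cite{AW}, put
\[
a(h)=\ell(h_c)+\ell(\overline{h_r})^*,\qquad h=(h_c,h_r)\in H .
\]
This is linear in $h$, and
\[
a(g)a(h)+a(h)a(g)=0,\qquad a(g)^*a(h)+a(h)a(g)^*=\langle g,h\rangle .
\]
For a closed subspace $S\subset H$, let $\A(S)$ be the unital $C^*$-algebra
generated by $a(S)$. It is the CAR algebra of $S$. The state $\phi$
vanishes on monomials of odd degree in the generators and their adjoints.
Moreover $a(h_1)\cdots a(h_m)\Om=(h_1)_c\wedge\dots\wedge(h_m)_c$. Hence
$\phi$ restricts to the gauge invariant quasi-free state on $\A(S)$ with
$\phi(a(g)^*a(h))=\langle g_c,h_c\rangle$.

Define the coefficient map $\La:B(\F)\to H$ by
\begin{equation}\label{Lambda}
\begin{aligned}
\langle h_c,(\La z)_c\rangle&=\langle h_c,z\Om\rangle=\phi(a(h)^*z),\\
\langle h_r,(\La z)_r\rangle&=\langle\Om,z\overline{h_r}\rangle=\phi(za(h)^*).
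\end{aligned}
\end{equation}
Thus $\La z$ consists of part of a column and part of a row of $z$, and so
$\La$ is a normal complete contraction. Adding the two lines gives
\begin{equation}\label{anti}
\langle h,\La z\rangle=\phi(a(h)^*z+za(h)^*).
\end{equation}
In particular $\La(a(h))=h$. We also have $\La(\A(S))\subset S$. Indeed,
let $h\perp S$ and let $z$ be a monomial in $\A(S)$. If $z$ is odd, it
anticommutes with $a(h)^*$. If $z$ is even, both terms in \eqref{anti}
vanish.

To produce copies we repeat the construction for $H\ten\ell_2^n$, and we
keep the symbols $a$, $\A$ and $\phi$. Let $v\in\ell_2^n$ be a real unit
vector. By the uniqueness of the CAR algebra, $a(h)\mapsto a(h\ten v)$
extends to a $*$-homomorphism $\al_v$ on $\A(H)$. The map
$\xi\mapsto\xi\ten v$ induces an isometry $\Gamma_v$ between the two Fock
spaces, and we put $P_v(z)=\Gamma_v^*z\Gamma_v$. When $v$ is the $k$-th
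unit vector we write $\al_k$ and $P_k$.

\begin{lemma}\label{fock}
\begin{enumerate}
\item[i)] $P_v$ maps $\A(S\ten\ell_2^n)$ into $\A(S)$.
\item[ii)] The maps $\al_k$ and $P_k$ satisfy \eqref{factor} with $E=\phi$.
\item[iii)] $\La P_v=\sum_kv_k\La P_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\phi\circ P_v=\phi$ and $\al_v(b)\Gamma_v=\Gamma_vb$. Hence
$P_v(\al_v(b)z)=bP_v(z)$ and $P_v(z\al_v(b))=P_v(z)b$. Let $b'$ be a monomial
in $\A(H\ten v^\perp)$. Expand it and move all creation operators to the
left of all annihilation operators. Since $\ell(\xi\ten w)^*\Gamma_v=0$
for $w\perp v$, only the constant term survives in $P_v(b')$. Thus
\begin{equation}\label{slice}
P_v(\al_v(b)b')=\phi(b')\,b,\qquad b\in\A(H),\ b'\in\A(H\ten v^\perp).
\end{equation}

Generators over orthogonal subspaces anticommute. So the products
$\al_v(b)b'$ with $b\in\A(S)$ and $b'\in\A(S\ten v^\perp)$ span a dense
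subspace of $\A(S\ten\ell_2^n)$, and i) follows.

For ii), let the $b_j$ be monomials and move $\al_k(b_k)$ to the front. By
\eqref{slice} and $\phi\circ P_j=\phi$, the left side of \eqref{factor} is
$\pm b_k\prod_{j\ne k}\phi(b_j)$. This vanishes unless all $b_j$ with
$j\neq k$ are even, and in that case the sign is $+$.

Finally, \eqref{anti} gives
\[
\langle h,\La P_vz\rangle=\phi\big(a(h\ten v)^*z+za(h\ten v)^*\big),
\]
which is linear in $v$. This proves iii).
\end{proof}

\begin{prop}\label{lift}
Let $S\subset H$ be a closed subspace, $\Mz$ a von Neumann algebra and
$y\in\Mz\ten S$. Then there is $z\in\Mz\ten\A(S)$ with $(\id\ten\La)z=y$
and $\|z\|_{\min}\le e\|y\|_{\min}$.
\end{prop}

\begin{proof}
We may assume $\|y\|_{\min}=1$ and $\dim S<\infty$. Then $\A(S)$ and
$\A(S\ten\ell_2^n)$ are matrix algebras. We tensor all maps with $\id_\Mz$
without changing the notation. Put $E=\id\ten\phi$ and $Y=(\id\ten a)y$.
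Then $E(Y)=0$. Since $a(h)\Om=h_c$ and $a(h)^*\Om=\overline{h_r}$, the
numbers $\|E(Y^*Y)\|^{1/2}$ and $\|E(YY^*)\|^{1/2}$ are the column norm and
the row norm of $y$. Both are at most $1$.

Choose $n\ge\|Y\|^2$. By Lemma \ref{fock} i) and ii), we may apply
Proposition \ref{riesz} to $y_1=\dots=y_n=Y/\sqrt n$. We obtain
$Z\in\Mz\ten\A(S\ten\ell_2^n)$ with $\|Z\|\le e$ and $P_k(Z)=Y/\sqrt n$.
Let $v=n^{-1/2}(1,\dots,1)$ and $z=P_v(Z)$. Then $z\in\Mz\ten\A(S)$ and
$\|z\|\le e$. By Lemma \ref{fock} iii),
\[
\La z=\frac1{\sqrt n}\sum_{k=1}^n\La\Big(\frac Y{\sqrt n}\Big)=y .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{car}]
Let $(\delta_k)$ be the unit vector basis of $\ell_2$. Let $S$ be the
closed span of the orthonormal vectors
$h_k=(\sqrt{\mu_k}\,\delta_k,\sqrt{1-\mu_k}\,\delta_k)$. With $a_k=a(h_k)$
we have $(\A(S),\phi)=(\A,\phi_\mu)$. For $z\in\Mz\ten\A$ write
$(\id\ten\La)z=\sum_ky_k\ten h_k$. The first line of \eqref{Lambda} says
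that $(\id\ten\phi)((1\ten a_k^*)z)=\mu_ky_k$. Therefore
$f=\sum_kx_k\ten a_kD_\mu$ satisfies
\begin{equation}\label{pairing}
\tr(z^*f)=\sum_k\mu_k\tr(y_k^*x_k).
\end{equation}
The norm $\|\cdot\|_\mu$ is a quotient of the $\ell_1$-sum of a weighted
column norm and a weighted row norm. By the duality between columns (or
rows) over $L_1(\Mz)$ and over $\Mz$, the number $\|x\|_\mu$ is the
supremum of the modulus of the right side of \eqref{pairing} over all
finite sequences $(y_k)$ with
\[
\max\Big\{\Big\|\sum_k\mu_ky_k^*y_k\Big\|,\
\Big\|\sum_k(1-\mu_k)y_ky_k^*\Big\|\Big\}\le1 .
\]
This condition means $\|\sum_ky_k\ten h_k\|_{\min}\le1$. By Kaplansky's
density theorem, $\|f\|_1$ is the supremum of $|\tr(z^*f)|$ over the
contractions $z\in\Mz\ten\A$. Since $\La$ is completely contractive, we get
$\|f\|_1\le\|x\|_\mu$. Proposition \ref{lift} gives
$\|x\|_\mu\le e\|f\|_1$.
\end{proof}

\begin{rem}\label{constants}
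Suppose that in Proposition \ref{riesz} we have $\|y_k\|\le\theta\le1$ and
both second moments are at most $s/n$. The identity
$1-\sqrt{1-t}=t/(1+\sqrt{1-t})$ then gives
\[
\|Z\|\le\exp\big(s/(1+\sqrt{1-\theta^2})\big).
\]
Applying this to $\frac45y$, we may replace $e$ by $\frac54e^{2/5}<2$ in
Theorem \ref{copies}. In Proposition \ref{lift}, $\theta=\|Y\|/\sqrt n$ is
arbitrarily small. Hence we may replace $e$ by $\sqrt e$ in Theorem
\ref{car}.
\end{rem}

\section{Applications to operator spaces}

For a closed subspace $S\subset C\oplus_\infty R$, let $\cR(S)$ be the von
Neumann algebra generated by $\A(S)$ on the closure of $\A(S)\Om$. It is
hyperfinite, because $\A(S)$ is the closure of an increasing union of
matrix algebras.

\begin{theorem}\label{predual}
The map $u\mapsto u\circ\La$ embeds $S^*$ into $\cR(S)_*$. It is completely
contractive, and its inverse has cb-norm at most $e$ on the range.
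\end{theorem}

\begin{proof}
The vector $\La z$ depends only on $z\Om$ and $z^*\Om$. So \eqref{Lambda}
defines a normal complete contraction on $\cR(S)$. It takes values in $S$,
since $\La(\A(S))\subset S$ and $S$ is weakly closed. By Proposition
\ref{lift}, every matrix over $S$ of norm $1$ is the image of a matrix over
$\cR(S)$ of norm at most $e$. Hence
$e^{-1}\|u\|_{cb}\le\|u\circ\La\|_{cb}\le\|u\|_{cb}$ for all
$u\in M_m(S^*)=CB(S,M_m)$.
\end{proof}

The next fact is known \cite{J2,Ps2} and is used in both earlier proofs.
For completeness we give the argument, which rests on the Pusz--Woronowicz
formula \cite{PW}. Recall from \cite{Ps1} that $OH^*$ is completely
isometric to $OH$, and that $x=\sum_kx_k\ten\delta_k\in M_m(OH)$ has norm
\[
\|x\|^2=\sup\Big\{\sum_k\tr(x_k^*ax_kb):
a,b\ge0,\ \|a\|_2=\|b\|_2=1\Big\}.
\]

\begin{lemma}\label{oh}
$OH$ is completely isometric to a quotient of a closed subspace of
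$C\oplus_\infty R$.
\end{lemma}

\begin{proof}
Identify $H_c$ and $H_r$ with $L_2(0,\infty;\ell_2)$. Let $S$ be the closed
subspace of pairs $(f,tf)$, where $t$ is the variable. The map
$f\mapsto\int_0^\infty f\,dt$ from $S$ to $\ell_2$ is bounded and onto. Let
$\Delta$ be the compact convex set of pairs $(\rho,\sigma)$ of positive
$m\times m$ matrices with $\tr\rho+\tr\sigma=1$. For $f=(f_k)\in M_m(S)$,
\[
\|f\|^2=\max_{(\rho,\sigma)\in\Delta}\ \sum_k\int_0^\infty
\big(\tr(\rho f_k^*f_k)+t^2\tr(\sigma f_kf_k^*)\big)\,dt .
\]
Fix a finitely supported $x$ and minimize over $\int f_k=x_k$. The sum is
convex in $f$, and it is affine and continuous on $\Delta$. By the minimax
theorem \cite{Fan} we may minimize for fixed $(\rho,\sigma)$ first. Using
eigenbases of $\sigma$ on the left and of $\rho$ on the right, the problem
splits into the scalar problems
\[
\inf\Big\{\int_0^\infty(p+qt^2)|g|^2dt:\int_0^\infty g\,dt=\xi\Big\}
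=\frac2\pi\sqrt{pq}\,|\xi|^2 .
\]
For $p,q>0$ this is the Cauchy--Schwarz inequality, with equality when $g$
is a multiple of $(p+qt^2)^{-1}$. For $pq=0$ it follows by monotonicity.
Thus the square of the quotient norm of $x$ is
\[
\frac2\pi\max_{(\rho,\sigma)\in\Delta}
\sum_k\tr(x_k^*\sigma^{1/2}x_k\rho^{1/2})=\frac1\pi\|x\|_{M_m(OH)}^2 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{emb}]
The choice of norm on the direct sum only affects constants, so let $Q$ be
a quotient of $R\oplus_1C$. Then $S=Q^*$ is a subspace of
$C\oplus_\infty R$, and $Q=S^*$. By Lemma \ref{oh}, $OH\cong OH^*$ is a
subspace of a space of the form $S^*$. In both cases Theorem \ref{predual}
gives an embedding into $\cR(S)_*$.

It remains to change the target algebra, which we do as in \cite{HM,J3}.
Let $\cR_\lambda$ be the hyperfinite III$_\lambda$ factor. The GNS
representation of a gauge invariant quasi-free state is factorial
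\cite{PSt}, so $\cR(S)$ is a factor. Then $\cR(S)\bar\ten\cR_1$ is a
hyperfinite III$_1$ factor with separable predual, and it is isomorphic to
$\cR_1$ by the uniqueness theorem \cite{Con,Haa}. Tensoring with a normal
state embeds $\cR(S)_*$ completely isometrically into $(\cR_1)_*$. Finally,
$(\cR_1)_*$ and $(\cR_\lambda)_*$ are completely isomorphic for
$0<\lambda<1$ by \cite[Theorem 6.2]{HRS}.
\end{proof}

\noindent{AMS Subject classification:} 46L07, 46L53, 47L25.

\end{document}
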